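\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mat}{\mathcal{M}_r(\C)}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{An elementary proof that the Aluthge iterates of a matrix converge}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Aluthge transform sends a square complex matrix $T$, with polar
decomposition $T=U|T|$, to
$$
\Delta(T)=|T|^{1/2}U|T|^{1/2}.
$$
Antezana, Pujals and Stojanoff used stable manifolds to show that the iterates
$\Delta^n(T)$ always converge. We give a short proof that needs only linear
algebra and a geometric series, and that treats all matrices at once. The same
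estimate shows that the limit depends continuously on $T$, also at singular
matrices, as those authors conjectured.
\end{abstract}

\section{Introduction}

Let $T=U|T|$ be the polar decomposition of a Hilbert space operator. Its
\textit{Aluthge transform} $\Delta(T)=|T|^{1/2}U|T|^{1/2}$ first appeared in
\cite{Al}, as a tool for $p$-hyponormal operators. It keeps the spectrum of $T$
\cite{JKP0} and tends to bring $T$ closer to normality, so it is natural to ask
what happens to the iterates $\Delta^0(T)=T$,
$\Delta^{n+1}(T)=\Delta(\Delta^n(T))$. In finite dimension, Jung, Ko and Pearcy
\cite{JKP1} proposed the following answer.

\begin{conj}\label{JKP}\rm
For each square complex matrix $T$, the limit $\lim_{n\to\infty}\Delta^n(T)$
exists.
\end{conj}

\noindent
The limit points of the sequence were shown to be normal in \cite{JKP1} and
\cite{An}. Convergence was obtained by Ando and Yamazaki \cite{AY} in dimension
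two, by Huang and Tam \cite{HT} when the nonzero eigenvalues have distinct
moduli, and by Antezana, Pujals and Stojanoff, first for diagonalizable matrices
\cite{APS1} and then in general \cite{APS2}.

The proof in \cite{APS2}, the only one of the general case that we know of,
starts from a reduction to invertible matrices \cite{AMS} and from the
derivative of $\Delta$ computed in \cite{APS1}. It then builds stable manifolds
through the points of a basin of attraction, and ends with a transversality
argument. Recently Izumi \cite{Iz} proved convergence for a family of matrix
flows which includes a continuous analogue of $\Delta$. In that setting he
replaces stable manifolds by Lyapunov functions, which he estimates through
triangular forms and expansions near the normal matrices.

In this paper we prove Conjecture \ref{JKP} directly. Let $E_n$ be the spectral
projection of $T_n=\Delta^n(T)$ for a fixed eigenvalue, and let
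$d_n=\|E_n-E_n^*\|_2^2$. A computation with matrix entries shows that the drop
$d_n-d_{n+1}$ controls both the step $E_{n+1}-E_n$ and the commutator of $E_n$
with $T_n^*$. Since $E_n^*$ is a fixed polynomial in $T_n^*$, that commutator in
turn controls $d_n$. Hence $d_n$ decays geometrically and $E_n$ converges. This
leaves only one possible normal limit point for $T_n$. The estimates hold from
the first iterate on, involve no derivative of $\Delta$, and do not require $T$
to be invertible or diagonalizable.

Some of the ingredients come from earlier work. The idea of identifying the
limit through its spectral projections is in \cite{APS2}, where their
exponential convergence is deduced from the stable manifolds. A Lyapunov
function that sees only the interaction between distinct eigenvalues is used in
\cite{Iz}. The comparison of $q(T)$, $q(\Delta(T))$ and $q(|T|U)$ is due to
Foia\c{s}, Jung, Ko and Pearcy \cite{FJKP} for the operator norm; see Okubo
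\cite{Ok} for other norms, and \cite{AMS} for the strict decrease of the
Frobenius norm of a non-normal matrix under $\Delta$. What we add is to compute
how much Frobenius norm $q(T)$ loses, and to bound this loss from below when
$q(T)$ is idempotent. Our proofs assume no result from these papers.

Section 2 fixes the notation, Section 3 contains the two estimates, and Section
4 proves Conjecture \ref{JKP}. The rest of the paper consists of by-products. In
Section 5 we show that the limit map is continuous everywhere; in \cite{APS2}
this is proved at invertible matrices and conjectured in general. Section 6
discusses the rate of convergence and the $\la$-Aluthge transforms.

\section{Preliminaries}

We write $\mat$ for the algebra of complex $r\times r$ matrices. For $T\in\mat$,
the symbols $R(T)$, $\rk T$, $\sigma(T)$ and $\chi_T$ stand for its range, rank,
spectrum and characteristic polynomial, and $[A,B]=AB-BA$. We use the operator
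norm $\|\cdot\|$ and the Frobenius norm $\|X\|_2=(\tr X^*X)^{1/2}$. The latter
is unitarily invariant and satisfies $\|AXB\|_2\le\|A\|\,\|X\|_2\,\|B\|$.

\subsection{The Aluthge transform}

In $T=U|T|$ we always take $U$ unitary. The choice does not affect $\Delta(T)$,
because $U$ is determined on $R(|T|)=R(|T|^{1/2})$. We have
\begin{equation}\label{basic}
\|\Delta(T)\|\le\|T\|\qquad\text{and}\qquad\chi_{\Delta(T)}=\chi_T\,.
\end{equation}
The inequality follows from $\|\,|T|^{1/2}\|^2=\|T\|$, and the equality from
$\chi_{AB}=\chi_{BA}$.

\subsection{Spectral projections}\label{spectral}

Let $\chi_T(z)=\prod_{j=1}^k(z-\mu_j)^{m_j}$, with the $\mu_j$ distinct. By the
Chinese remainder theorem there are polynomials $q_1,\dots,q_k$ such that
$q_j\equiv1$ modulo $(z-\mu_j)^{m_j}$ and $q_j\equiv0$ modulo $(z-\mu_i)^{m_i}$
for $i\ne j$. For \emph{every} $S\in\mat$ with $\chi_S=\chi_T$, the matrix
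$q_j(S)$ is the identity on the generalized eigenspace of $S$ for $\mu_j$, and
vanishes on the other ones. So it is an idempotent of rank $m_j$, the spectral
projection of $S$ for $\mu_j$. If moreover $S$ is diagonalizable, for instance
normal, then
\begin{equation}\label{decomp}
S=\sum_{j=1}^k\mu_j\,q_j(S).
\end{equation}

\section{Two estimates in the Frobenius norm}

\subsection{The action of $\Delta$ on polynomials in $T$}

\begin{pro}\label{step}
Let $T\in\mat$ and let $q$ be a polynomial. Put $X=q(T)$, $Y=q(\Delta(T))$ and
$\delta=2\big(\|X\|_2^2-\|Y\|_2^2\big)$. Then
$$
\|X-Y\|_2^2\le\delta\qquad\text{and}\qquad
\|[T^*,X]\|_2^2\le4\|T\|^2\,\delta\,.
$$
In particular, $\|Y\|_2\le\|X\|_2$.
\end{pro}

\begin{proof}
Write $T=UP$ with $P=|T|$, and let $Z=q(PU)=U^*XU$, so that $\|Z\|_2=\|X\|_2$.
If $q(z)=\sum_l c_lz^l$ and $A=\sum_{l\ge1}c_l\,(UP)^{l-1}U$, then
$$
X=c_0I+AP,\qquad Y=c_0I+P^{1/2}AP^{1/2},\qquad Z=c_0I+PA.
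$$
Take an orthonormal basis in which $P=\diag(p_1,\dots,p_r)$. In this basis $X$,
$Y$ and $Z$ have the same diagonal, and for $i\neq j$
$$
x_{ij}=a_{ij}\,p_j\,,\qquad y_{ij}=a_{ij}\sqrt{p_ip_j}\,,\qquad
z_{ij}=a_{ij}\,p_i\,.
$$
As $\sqrt{p_ip_j}$ lies between $p_i$ and $p_j$, for all $i,j$ we get
$$
|x_{ij}-y_{ij}|^2\le|x_{ij}-z_{ij}|^2=|x_{ij}|^2+|z_{ij}|^2-2|y_{ij}|^2 .
$$
Summing over $i,j$ gives
\begin{equation}\label{loss}
\|X-Y\|_2^2\le\|X-Z\|_2^2=\delta .
\end{equation}
Next, $T^*=PU^*$ implies $[T^*,X]\,U=PZ-XP$. The $(i,j)$ entry of this matrix is
$a_{ij}(p_i^2-p_j^2)=(p_i+p_j)(z_{ij}-x_{ij})$, and $0\le p_i\le\|T\|$. Hence
$\|[T^*,X]\|_2\le2\|T\|\,\|X-Z\|_2$, and \eqref{loss} finishes the proof.
\end{proof}

\subsection{Idempotents}

For a polynomial $q(z)=\sum_l c_lz^l$ and $M\ge0$, let
$L(q,M)=\sum_{l\ge1}l\,|c_l|\,M^{l-1}$.

\begin{lem}\label{idem}
Let $S\in\mat$ with $\|S\|\le M$, and let $q$ be a polynomial such that $E=q(S)$
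is idempotent. Then
$$
2\big(\|E\|_2^2-\rk E\big)=\|E-E^*\|_2^2\le L(q,M)^2\,\|[S^*,E]\|_2^2\,.
$$
\end{lem}

\begin{proof}
With respect to $\C^r=R(E)\oplus R(E)^\perp$,
$$
E=\begin{pmatrix}I&B\\0&0\end{pmatrix}\qquad\text{and}\qquad
[E^*,E]=\begin{pmatrix}-BB^*&B\\B^*&B^*B\end{pmatrix}.
$$
So $2(\|E\|_2^2-\rk E)$ and $\|E-E^*\|_2^2$ are both equal to $2\|B\|_2^2$,
which is at most $\|[E^*,E]\|_2^2$. Since $E^*=\sum_l\overline{c_l}\,(S^*)^l$,
we also have
$$
[E^*,E]=\sum_{l\ge1}\overline{c_l}\,\sum_{i=0}^{l-1}
(S^*)^i\,[S^*,E]\,(S^*)^{l-1-i},
$$
and therefore $\|[E^*,E]\|_2\le L(q,M)\,\|[S^*,E]\|_2$.
\end{proof}

\section{Convergence of the iterates}

In this section $T\in\mat$ is arbitrary and $T_n=\Delta^n(T)$. By \eqref{basic},
$\|T_n\|\le\|T\|$ and $\chi_{T_n}=\chi_T$ for every $n$.

\subsection{Convergence of the spectral projections}

\begin{pro}\label{proj}
Let $q$ be a polynomial such that the matrices $E_n=q(T_n)$, $n\ge0$, are
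idempotents of the same rank. Take $K\ge\max\{1,\ \|T\|\,L(q,\|T\|)\}$ and let
$\gamma=\big(1-\frac1{4K^2}\big)^{1/2}<1$. Then $E_n$ converges to a matrix
$E_\infty$, and
\begin{equation}\label{rate}
\|E_n-E_\infty\|_2\le\frac{\gamma^n}{1-\gamma}\,\|E_0-E_0^*\|_2
\qquad\text{for every }n\ge0.
\end{equation}
\end{pro}

\begin{proof}
Let $d_n=\|E_n-E_n^*\|_2^2$. Since the rank is constant, the equality in Lemma
\ref{idem} gives $d_n-d_{n+1}=2\big(\|E_n\|_2^2-\|E_{n+1}\|_2^2\big)$. This is
the number $\delta$ of Proposition \ref{step} for $T_n$ and $q$. By Lemma
\ref{idem} and the second inequality of that proposition,
$$
d_n\le L(q,\|T\|)^2\,\|[T_n^*,E_n]\|_2^2\le4K^2\,(d_n-d_{n+1}),
$$
that is, $d_{n+1}\le\gamma^2d_n$. The first inequality now yields
$$
\|E_n-E_{n+1}\|_2^2\le d_n-d_{n+1}\le d_n\le\gamma^{2n}d_0\,.
$$
Taking square roots and summing the geometric series, we see that $\{E_n\}$ is a
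Cauchy sequence whose limit satisfies \eqref{rate}.
\end{proof}

\subsection{The proof of Conjecture \ref{JKP}}

\begin{teo}\label{main}
For every $T\in\mat$, the iterates $\Delta^n(T)$ converge to a normal matrix.
\end{teo}

\begin{proof}
Let $\mu_j$ and $q_j$ be as in Section \ref{spectral}. Each $q_j(T_n)$ is an
idempotent of rank $m_j$, so $Q_j=\lim_nq_j(T_n)$ exists by Proposition
\ref{proj}. Proposition \ref{step} with $q(z)=z$ shows that $\|T_n\|_2$ is
nonincreasing, hence convergent, and that
$$
\|[T_n^*,T_n]\|_2^2\le8\|T\|^2\big(\|T_n\|_2^2-\|T_{n+1}\|_2^2\big)
\xrightarrow[n\to\infty]{}0 .
$$
Thus any limit point $N$ of $\{T_n\}$ is normal. By continuity it also satisfies
$\chi_N=\chi_T$ and $q_j(N)=Q_j$, so \eqref{decomp} gives $N=\sum_j\mu_jQ_j$.
The bounded sequence $\{T_n\}$ has therefore a single limit point, and it
converges.
\end{proof}

\section{Continuity of the map $\Delta^\infty$}

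Let $\Delta^\infty(T)=\lim_n\Delta^n(T)$. We shall use the known fact that
$\Delta$ is continuous (see \cite{DS}). For matrices this is quickly checked: if
$S_n=U_n|S_n|$ tends to $S$, then $|S_n|^{1/2}\to|S|^{1/2}$ and every limit
point $U$ of the unitaries $U_n$ satisfies $S=U|S|$. So $\Delta(S)$ is the only
limit point of the bounded sequence $\{\Delta(S_n)\}$.

\begin{teo}\label{cont}
The map $\Delta^\infty$ is continuous at every $T\in\mat$.
\end{teo}

\begin{proof}
As in \cite{APS2}, we group the eigenvalues of nearby matrices around the
distinct eigenvalues $\mu_1,\dots,\mu_k$ of $T$. Choose open discs $\Omega_j$
centered at $\mu_j$ with disjoint closures, and a compact neighborhood $\cV$ of
$T$ such that $\sigma(S)\subseteq\bigcup_j\Omega_j$ for all $S\in\cV$. For
$S\in\cV$ put
$$
q_{j,S}(z)=\frac1{2\pi i}\int_{\partial\Omega_j}
\frac{\chi_S(w)-\chi_S(z)}{w-z}\;\frac{dw}{\chi_S(w)}\,.
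$$
This is a polynomial in $z$ of degree less than $r$, with coefficients that are
continuous in $S$. If $\chi_{S'}=\chi_S$, the Cayley--Hamilton theorem gives
$$
q_{j,S}(S')=\frac1{2\pi i}\int_{\partial\Omega_j}(wI-S')^{-1}\,dw ,
$$
which is the spectral projection of $S'$ for the eigenvalues in $\Omega_j$. Its
rank is the number of roots of $\chi_S$ in $\Omega_j$, counted with
multiplicity.

Hence Proposition \ref{proj} applies to $S$ and $q_{j,S}$. By compactness, one
constant $K$ serves for all $S\in\cV$, and $q_{j,S}(S)$ is bounded on $\cV$. By
\eqref{rate}, the continuous maps $S\mapsto q_{j,S}(\Delta^n(S))$ converge
uniformly on $\cV$, so that
$$
F(S)=\sum_{j=1}^k\mu_j\,q_{j,S}(\Delta^\infty(S))
$$
is continuous on $\cV$. Since $\Delta^\infty(S)$ is normal with characteristic
polynomial $\chi_S$,
$$
\|\Delta^\infty(S)-F(S)\|
=\max\{\,|\nu-\mu_j|:\ 1\le j\le k,\ \nu\in\sigma(S)\cap\Omega_j\}.
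$$
The right side vanishes at $S=T$ and tends to $0$ as $S\to T$. Therefore
$\Delta^\infty(S)\to F(T)=\Delta^\infty(T)$.
\end{proof}

\section{Concluding remarks}

\subsection{Rate of convergence}

Suppose that $T$ is diagonalizable. By \eqref{decomp}, the polynomial
$q(z)=z-\sum_j\mu_jq_j(z)$ annihilates $T$. As $\|q(T_n)\|_2$ is nonincreasing,
it annihilates every $T_n$. So $T_n=\sum_j\mu_jq_j(T_n)$, and \eqref{rate}
recovers the exponential convergence proved in \cite{APS1}, with explicit
constants valid for all $n\ge0$. For a general $T$, the bound \eqref{rate}
concerns only the diagonalizable part $\sum_j\mu_jq_j(T_n)$ of $T_n$.

\subsection{The $\la$-Aluthge transforms}

For $\la\in(0,1)$, let $\Delta_\la(T)=|T|^\la U|T|^{1-\la}$. The first assertion
below is proved in \cite{APS2}, and the second is conjectured there (Conjecture
2 of the arXiv version).

\begin{teo}
For all $\la\in(0,1)$ and $T\in\mat$, the iterates $\Delta_\la^n(T)$ converge to
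a normal matrix $\Delta_\la^\infty(T)$. This limit is jointly continuous in
$(\la,T)\in(0,1)\times\mat$.
\end{teo}

\begin{proof}
The relations \eqref{basic} hold for $\Delta_\la$, for the same reasons. In the
proof of Proposition \ref{step} only $Y$ changes: now
$Y=c_0I+P^\la AP^{1-\la}$. The mean $p_i^\la p_j^{1-\la}$ lies between $p_i$ and
$p_j$, so $\|X-Y\|_2\le\|X-Z\|_2$ as before. It is also at most
$\la p_i+(1-\la)p_j$, so a comparison of entries gives
$$
\|Y\|_2^2\le\|\la Z+(1-\la)X\|_2^2=\|X\|_2^2-\la(1-\la)\|X-Z\|_2^2\,.
$$
Thus $\|X-Z\|_2^2\le\kappa\delta$, where $\kappa=\frac1{2\la(1-\la)}$, and both
bounds of Proposition \ref{step} hold with $\kappa\delta$ in place of $\delta$.
Proposition \ref{proj} follows, with
$\gamma=\big(1-\frac1{4\kappa K^2}\big)^{1/2}$ and an extra factor
$\kappa^{1/2}$ on the right side of \eqref{rate}. The proof of Theorem
\ref{main}, with $8\kappa$ in place of $8$, then gives the convergence.

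The map $(\la,S)\mapsto\Delta_\la(S)$ is continuous by the argument that opens
Section 5, since $(\la,S)\mapsto|S|^\la$ is continuous on $(0,1)\times\mat$.
Moreover, $\kappa$ is bounded on each compact interval $J\subseteq(0,1)$. So, in
the notation of the proof of Theorem \ref{cont}, the continuous maps
$(\la,S)\mapsto q_{j,S}(\Delta_\la^n(S))$ converge uniformly on $J\times\cV$,
and $F(\la,S)=\sum_j\mu_jq_{j,S}(\Delta_\la^\infty(S))$ is continuous there.
Finally, $\|\Delta_\la^\infty(S)-F(\la,S)\|$ equals the same maximum as before,
which does not depend on $\la$, vanishes at $S=T$ and tends to $0$ as $S\to T$.
\end{proof}

\end{document}
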